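\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\kb}{{\overline k}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
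\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\uRHom}{\underline{\mathrm{RHom}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}

\begin{document}

\title[Graded HPD-invariance]{Graded HPD-invariance of the\\ Tate, Beilinson and Parshin conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada showed that the conjectures of Tate, Beilinson and Parshin, taken in all codimensions at once, are invariant under Homological Projective Duality (HPD). We show that they are invariant one codimension at a time when one of the two dual varieties is Fano and does not map onto its projective space. The second condition is not needed for the $l$-adic Tate conjecture. The first can be weakened to the absence of curves on which both the hyperplane class and the canonical class vanish. The fibres of the two dual morphisms may have any dimension. In the non-surjective case we obtain an isomorphism of motives, modulo ambient summands, for every pair of dual linear sections.
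\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a finite field $k=\bbF_q$ of characteristic $p$ and a prime $l\neq p$. Chow groups, $K$-groups and motives are taken with rational coefficients. For a smooth projective $k$-scheme $Z$, the conjectures of Tate, Beilinson and Parshin break up into the following assertions, indexed by an integer $i$.

\medskip
Conjecture $T^{l,i}(Z)$: {\it $\CH^i(Z)$ spans $H^{2i}(Z_\kb,\bbQ_l(i))^{\mathrm{Gal}(\kb/k)}$ over $\bbQ_l$.}

\smallskip
Conjecture $T^{p,i}(Z)$: {\it $\CH^i(Z)$ spans $H^{2i}_{\mathrm{crys}}(Z)(i)^{\mathrm{Fr}_p}$ over $\bbQ_p$.}

\smallskip
Conjecture $B^i(Z)$: {\it Every numerically trivial element of $\CH^i(Z)$ is zero.}

\smallskip
Conjecture $P^i(Z)$: {\it The Adams eigenspaces $K_j(Z)^{(i)}$, $j\geq 1$, are zero.}
\medskip

We drop the index $i$ to denote the conjunction over all $i$. An assertion whose index is not an integer is regarded as true.

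Let $V$ be a vector space of dimension $N$. Let $f\colon X\to\bbP(V)$ be a morphism whose image lies in no hyperplane, together with a Lefschetz decomposition $\perf(X)=\langle\bbA_0,\bbA_1(1),\ldots,\bbA_{a-1}(a-1)\rangle$, $a<N$. Let $g\colon Y\to\bbP(V^\ast)$ be HP-dual to $X$ in the sense of Kuznetsov \cite{Kuznetsov}; see \S\ref{sub:HPD}. Both $X$ and $Y$ are assumed smooth, projective and geometrically connected. For a subspace $L\subset V^\ast$ of dimension $m$, with $0<m<N$, put
$$X_L:=f^{-1}(\bbP(L^\perp)),\qquad Y_L:=g^{-1}(\bbP(L)),\qquad c:=\frac{\dim X-\dim Y+N}{2}-m.$$
Thus $2c$ is the difference between the expected dimensions of $X_L$ and $Y_L$.

Let $?\in\{T^l,T^p,B,P\}$. The HPD-invariance theorem of Tabuada \cite{Tabuada} gives $?(X_L)\Leftrightarrow\, ?(Y_L)$ when the two sections are smooth of the expected dimension and the noncommutative version of $?$ holds for $\bbA_0$. By additivity and the comparison theorem of \cite{Tabuada}, the last hypothesis implies $?(X)$. The proof goes through noncommutative motives, where the Tate twist is trivial. It therefore needs the conjecture for $Y_L$ in all codimensions to reach any one codimension of $X_L$. Whether a derived category remembers the grading of a motive is the subject of a conjecture of Orlov \cite[Conj.~1]{Orlov}.

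We recover the grading under a condition on curves. Call an irreducible curve $C\subset X_\kb$ {\em null} if $f$ contracts it and $K_X\cdot C=0$. Consider the following two conditions on $X$, and their analogues for $Y$.
\begin{itemize}
\item[(a)] The morphism $f$ is not surjective and $X$ has no null curves.
\item[(b)] We have $\dim X<\dim\bbP(V)$, and the set of pairs of distinct points of $X(\kb)$ lying on a connected finite union of null curves contains no locally closed subvariety of $(X\times X)_\kb$ of dimension $\dim X$.
\end{itemize}

\begin{theorem}[Graded HPD-invariance]\label{thm:main}
Assume that $X_L$ and $Y_L$ are smooth, of any dimension.
\begin{itemize}
\item[(i)] If $X$ or $Y$ has no null curves and $T^l(X)$ holds, then
$$T^{l,i}(X_L)\Leftrightarrow T^{l,i-c}(Y_L)\qquad\text{for every } i.$$
\item[(ii)] Let $?\in\{T^l,T^p,B,P\}$. If $X$ or $Y$ satisfies {\rm (a)} or {\rm (b)} and $?(X)$ holds, then
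$$?^i(X_L)\Leftrightarrow\, ?^{i-c}(Y_L)\qquad\text{for every } i.$$
\end{itemize}
\end{theorem}

The geometric hypothesis concerns only one of the two varieties, and neither (i) nor (a) bounds the dimension of the fibres of $f$ or $g$. In particular:

\begin{corollary}[Fano varieties]
Suppose that $K_X$ or $-K_X$ is $f$-ample, for instance that $X$ is Fano. Under the hypotheses of Tabuada's theorem, the $l$-adic Tate conjecture is HPD-invariant codimension by codimension. If $f$ is not surjective, so are the conjectures $T^p$, $B$ and $P$.
\end{corollary}

Part (ii) comes from a statement about motives. Write $\fh(Z)\in\DM(k)$ for the cohomological motive of a projective, possibly singular, $k$-scheme $Z$. We abbreviate $M(j)[2j]$ to $M(j)$. Call a Chow motive {\em ambient} if it is a direct summand of a finite sum of twists of $\fh(X)$.

\begin{theorem}[HPD for motives]\label{thm:motive}
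Let $k$ be any perfect field, and assume that $X$ or $Y$ satisfies {\rm (a)} or {\rm (b)}. Then $c$ is an integer, and there are ambient motives $M_m$ and $M'_m$ such that
$$\fh(X_L)\oplus M_m\simeq\fh(Y_L)(-c)\oplus M'_m$$
for every subspace $L\subset V^\ast$ of dimension $m$.
\end{theorem}

\begin{remark}\label{rk:defect}
Theorem \ref{thm:motive} assumes no conjecture, and it allows singular sections and sections of excess dimension. For smooth sections it gives the following unconditional form of Theorem \ref{thm:main}(ii). The vector spaces measuring the failure of $?^i(X_L)$ and of $?^{i-c}(Y_L)$ are isomorphic modulo the elements that come from $X$ by correspondences; see \S\ref{sec:main}.
\end{remark}

\subsection*{Determinantal duality}
Let $V=U_1\otimes U_2$, with $\dim U_j=d_j$, and let $0<r<\min(d_1,d_2)$. Let $S$ be the tautological subbundle on $\mathrm{Gr}(r,U_1)$. The projective bundles $X=\bbP(S\otimes U_2)$ and $Y=\bbP(S^\perp\otimes U_2^\ast)$ are HP-dual \cite[\S8]{Kuznetsov}, and $X$ resolves the variety of matrices of rank $\leq r$. If $H$ is the hyperplane class and $\sigma$ the Pl\"ucker class, then $K_X=-rd_2H+(d_2-d_1)\sigma$. Hence (a) holds when $d_1\neq d_2$. This includes the range $d_1\geq d_2+2$, $r\geq2$, in which $f$ is not even semismall. When $d_1=d_2$, the resolution is small and (b) holds. As $X$ is cellular, Theorem \ref{thm:main}(ii) applies to all four conjectures.

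For example, suppose that $X_L$ is smooth and $Y_L$ is a smooth threefold. Beilinson's conjecture is known for divisors and for zero-cycles. So $B^i(X_L)$ holds for $i\neq c+2$, and $B^{c+2}(X_L)\Leftrightarrow B^2(Y_L)$. In this family one could also argue with the explicit geometry of projective bundles, as in \cite{Jiang}. Our theorems need no description of the dual variety or of the kernel.

\subsection*{The remaining hypotheses}
The ideal statement would be graded invariance for every HP-dual pair with no further assumption. We fall short of it in three respects.

First, $?(X)$ is assumed, and removing it would prove the conjecture itself. Indeed, let $X$ be any geometrically connected smooth projective variety of dimension $\geq2$. Embed it so that it has a smooth linear section $X_L$ of codimension $m=2$ \cite{Poonen}, and take $\bbA_0=\perf(X)$. Then (a) holds, $Y$ is the universal hyperplane section, and $Y_L$ is the blow-up of $X$ along $X_L$. An unconditional equivalence would give $?(X_L)\Rightarrow\,?(X)$, hence $?(X)$ by induction on the dimension.

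Second, null curves are restricted. Let $Z$ and $Z'$ be derived equivalent varieties, and let $R=\bbP^1\times\bbP^1\subset\bbP^3$, which is self-dual. Then $X=Z\times R$ and $Y=Z'\times R$ are HP-dual, and neither $f$ nor $g$ is surjective. The conclusion of Theorem \ref{thm:motive} for $m=1$ makes $\#X_L(k)-q\,\#Y_L(k)$ independent of $L$. Comparing a tangent plane with a non-tangent one gives $\#Z(k)=\#Z'(k)$. So Theorem \ref{thm:motive} without a condition on null curves would imply the derived invariance of zeta functions. This consequence of Orlov's conjecture is, to our knowledge, open in general; see \cite{Honigs} for threefolds.

Third, when $f$ and $g$ are both surjective, we treat only the conjecture $T^l$.

\subsection*{Method and earlier work}
Orlov \cite{Orlov} observed that a fully faithful functor gives an ungraded splitting of motives. He obtained a graded one when the two varieties and the support of the kernel have the same dimension. Graded results for particular dualities are found in \cite{BT,Jiang,Laterveer}. A general HPD kernel lives on a divisor of $X\times Y$, and its support may be the whole divisor. We use instead the locus where it fails to be {\em perfect}. In \S\ref{sec:kernel} we show that the fibres of this locus over the universal hyperplane section are connected and contain only null curves. This adapts to singularity categories the arguments of Bondal--Orlov \cite{BO} and Kawamata \cite{Kawamata}. Away from that locus the kernel contributes only Chern classes. We dispose of these by intersection theory in \S\ref{sec:motive}, and by vanishing cycles in \S\ref{sec:main}. The idea of working over projective space modulo constant objects comes from Brylinski's Radon transform \cite{Brylinski}.

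\section{Preliminaries}

Until the end of \S\ref{sec:motive}, $k$ is any perfect field. We write $\bbP:=\bbP(V^\ast)$.

\subsection{Kernels}\label{sub:kernels}
All functors on sheaves are derived. Fibre products carry their derived structure when we deal with coherent sheaves, and their classical structure when we deal with cycles. A complex is {\em coherent} if it is bounded with coherent cohomology. For such a complex $F$, let $\Sigma(F)$ be the closed set where $F$ is not perfect. A point $t$ lies in $\Sigma(F)$ if and only if $F\otimes k(t)$ is unbounded.

Let $T$ and $T'$ be smooth projective varieties mapping to $\bbP$. The $\bbP$-linear functors $\Phi\colon\perf(T)\to\perf(T')$ and their natural transformations correspond to coherent kernels on $T\times_\bbP T'$ and their morphisms; see \cite[Thm.~1.2]{BFN} and \cite{Perry}. The kernel is coherent because its direct image on $T\times T'$ is perfect.

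Let $\Lambda\subset\bbP$ be a linear subspace, possibly a point, and put $T_\Lambda:=T\times_\bbP\Lambda$. Base change gives a functor $\Phi_\Lambda$ between the quasi-coherent derived categories of $T_\Lambda$ and $T'_\Lambda$. This operation respects adjunctions, and is compatible with pull-back and push-forward along $T_\Lambda\to T$ and $T'_\Lambda\to T'$. Hence $\Phi_\Lambda$ preserves perfect complexes and coherent complexes. Being defined by a Koszul complex, $T_\Lambda$ is Gorenstein. So for coherent $F_1,F_2$ on $T_\Lambda$,
\begin{equation}\label{eq:bounded}
\Sigma(F_1)\cap\Sigma(F_2)=\emptyset\quad\Longrightarrow\quad\RHom(F_1,F_2)\text{ is bounded}.
\end{equation}
On a hypersurface there is a partial converse, a form of a theorem of Avramov and Buchweitz \cite{AB}. We include a proof which allows the equation to vanish identically.

\begin{lemma}\label{lem:rigid}
Let $F_1,F_2$ be coherent complexes on the derived zero scheme of a section of a line bundle on a smooth projective variety. If $\Sigma(F_1)=\Sigma(F_2)=\{t\}$, then $\RHom(F_1,F_2)$ is unbounded.
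\end{lemma}

\begin{proof}
In large degrees the Ext sheaves are supported at $t$, so the global and local Ext groups agree. We may thus work over the Koszul algebra $R$ of one element of the maximal ideal of a regular local ring $S$, with residue field $\kappa$. Then $R\otimes_S\kappa=\kappa[\epsilon]$ with $\deg\epsilon=-1$. Put $\overline F_j:=F_j\otimes_S\kappa$. As $\kappa$ is perfect over $S$,
$$\RHom_R(F_1,F_2)\otimes_S\kappa\simeq\RHom_{\kappa[\epsilon]}(\overline F_1,\overline F_2),$$
and it suffices to show that the right side is unbounded. Koszul duality identifies coherent $\kappa[\epsilon]$-modules with perfect modules over the graded principal ideal domain $\RHom_{\kappa[\epsilon]}(\kappa,\kappa)=\kappa[u]$, $\deg u=2$. Hence $\overline F_j$ is a direct sum of a perfect $\kappa[\epsilon]$-module and shifts of $\kappa$. At least one shift of $\kappa$ occurs, because $\overline F_j\otimes_{\kappa[\epsilon]}\kappa=F_j\otimes_R\kappa$ is unbounded. So the right side has a shift of $\kappa[u]$ as a direct summand.
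\end{proof}

\subsection{Homological projective duality}\label{sub:HPD}
Let $\cH\subset X\times\bbP$ be the universal hyperplane section, with projection $\pi\colon\cH\to\bbP$. It is a $\bbP^{N-2}$-bundle over $X$. To say that $Y$ is HP-dual to $X$ means that there is a fully faithful $\bbP$-linear functor $\Phi\colon\perf(Y)\to\perf(\cH)$ with
\begin{equation}\label{eq:sod}
\perf(\cH)=\langle\Phi(\perf(Y)),\bbA_1(1)\boxtimes\perf(\bbP),\ldots,\bbA_{a-1}(a-1)\boxtimes\perf(\bbP)\rangle.
\end{equation}
The components after the first are embedded by restriction from $X\times\bbP$. The relation is reflexive: the universal hyperplane section of $Y$ has a $\bbP(V)$-linear decomposition of the same form, except that $\perf(X)$ comes last. See \cite[\S7]{Kuznetsov}, and \cite[\S8]{Perry} for an arbitrary base.

We allow $\Phi(\perf(Y))$ to come first or last in \eqref{eq:sod}. The roles of $X$ and $Y$ can then be exchanged, which replaces $L$ by $L^\perp$ and $c$ by $-c$. {\em From now on, the hypotheses on null curves, including {\rm (a)} and {\rm (b)}, are imposed on $Y$.} Put
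$$n:=\dim Y,\qquad e:=(\dim\cH-n)/2,\qquad\text{so that}\quad c=e-m+1.$$

The scheme $Q:=Y\times_\bbP\cH$ is the zero locus of the tautological section of $g^\ast\cO(1)\boxtimes f^\ast\cO(1)$ on $Y\times X$. This section is nonzero, since one of the two varieties lies in no hyperplane. So $Q$ is an ordinary Cartier divisor.

Let $E$ be the kernel of $\Phi$, and $\mathbb DE$ its Grothendieck dual on $Q$. By duality, the left and right adjoints of $\Phi$ have the kernels
\begin{equation}\label{eq:adjoints}
\mathbb DE\otimes\omega_Y^{-1}[-n]\qquad\text{and}\qquad\mathbb DE\otimes\omega_\cH^{-1}[-\dim\cH].
\end{equation}
Let $\Phi'$ be the left adjoint if $\Phi(\perf(Y))$ comes first, and the right adjoint otherwise. Let $E'$ be its kernel. Since $Q$ is Gorenstein, $\Sigma(E)=\Sigma(E')$. We call this closed set $\Sigma$.

Call a $\bbP$-linear functor {\em constant} if it is a finite iterated extension of $\bbP$-linear functors factoring through $\perf(X\times\bbP)$. A constant functor from $\perf(T)$ to $\perf(T')$ has a perfect kernel. Indeed, kernels on the smooth varieties $T\times X$ and $X\times T'$ are perfect, and their convolution is a direct image along the projection $(T\times_\bbP T')\times X\to T\times_\bbP T'$.

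We have $\Phi'\Phi\simeq\mathrm{id}$. The projection functors of \eqref{eq:sod} are $\bbP$-linear, so
\begin{equation}\label{eq:cone}
\text{the adjunction morphism between }\mathrm{id}\text{ and }\Phi\Phi'\text{ has a constant cone.}
\end{equation}

\subsection{Relative motives}\label{sub:motives}
For $T,T'$ as in \S\ref{sub:kernels}, put
$$\Corr^j(T,T'):=\CH_{\dim T'-j}(T\times_\bbP T').$$
These correspondences are composed by $\beta\alpha=\pr_{13\ast}\Delta_{T'}^!(\alpha\times\beta)$; see \cite{CH}. Let $\DM(-)$ denote Beilinson motives \cite{CD}. For $t\colon T\to\bbP$ put $\fh(T/\bbP):=t_\ast\one\in\DM(\bbP)$. By the main theorem of \cite{Jin},
$$\Corr^j(T,T')=\Hom(\fh(T/\bbP),\fh(T'/\bbP)(j)),$$
compatibly with composition. Similarly, Chow motives form a full subcategory of $\DM(k)$. We write $M_\bbP$ for the pull-back to $\bbP$ of $M\in\DM(k)$.

To a kernel $F$ on $T\times_\bbP T'$ we attach the class
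$$v(F):=\td(T')^{-1}\cap\tau(F)\in\Corr^\ast(T,T'),$$
where $\tau$ is the Riemann--Roch map of \cite[\S18]{Fulton}. Equivalently, $v(F)$ is $\td(T)$ times the Chern character of $F$ on $T\times T'$, localized on $T\times_\bbP T'$. By Riemann--Roch with supports, $v$ respects identities and composition. Write
$$\Gamma:=v(E)=\sum\nolimits_j\Gamma_j,\qquad\Gamma':=v(E')=\sum\nolimits_j\Gamma'_j,$$
where the index is the degree. Let $\cI$ be the homogeneous ideal spanned by the correspondences which factor through $X\times\bbP$. By \S\ref{sub:HPD},
\begin{equation}\label{eq:inverse}
\Gamma'\Gamma=1,\qquad\Gamma\Gamma'\equiv1\pmod\cI.
\end{equation}
The motive $\fh(\cH)$ is ambient, and the first equality shows that $\fh(Y)$ is too. By symmetry, $X$ and $Y$ define the same class of ambient motives.

The next lemma shows that the information carried by $\Sigma$ survives the passage to homogeneous components.

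\begin{lemma}\label{lem:graded}
Let $\cG\subset\CH_\ast(Q)$ be the span of the classes $\tau(F)$, for $F$ coherent with $\Sigma(F)\subset\Sigma$. Put $Q^\circ:=Q\setminus\Sigma$. A class lies in $\cG$ if and only if its restriction to $Q^\circ$ has the form $\theta\cap[Q^\circ]$, with $\theta$ a polynomial in Chern classes of vector bundles on $Q^\circ$. Consequently, each $\Gamma_j$ and each $\Gamma'_j$ lies in $\cG$, and is a linear combination of classes $v(F)$ with $\Sigma(F)\subset\Sigma$.
\end{lemma}

\begin{proof}
For $F$ perfect on $Q^\circ$ we have $\tau(F)=\ch(F)\,\td(T^{\vir}_{Q^\circ})\cap[Q^\circ]$ by \cite[\S18.3]{Fulton}. This gives one implication.

Conversely, the ring $\ch(K_0(Q^\circ))$ is graded, thanks to the Adams operations. It therefore contains all Chern classes, and hence $\theta\cdot\td(T^{\vir}_{Q^\circ})^{-1}$. Vector bundles on $Q^\circ$ extend to coherent sheaves on $Q$. So a class of the stated form differs from an element of $\cG$ by a class supported on $\Sigma$. The latter lies in $\cG$, because $\tau\colon G_0(\Sigma)\to\CH_\ast(\Sigma)$ is onto.

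This description shows that $\cG$ is graded and stable under multiplication by Todd classes and their inverses. The last assertion follows.
\end{proof}

\section{The non-perfect locus of the kernel}\label{sec:kernel}

The formation of $\Sigma$ commutes with extension of scalars, so in this section we take $k=\kb$. For a closed point $z\in\cH$, put $\Sigma_z:=\{y\in Y:(y,z)\in\Sigma\}$.

\begin{proposition}\label{prop:fibres}
\begin{itemize}
\item[(i)] Every irreducible curve in $\Sigma_z$ is null.
\item[(ii)] The set $\Sigma_z$ is connected or empty.
\item[(iii)] Suppose that $Y$ has no null curves. Then $\Sigma_z$ has at most one point. Moreover, if $(y,z),(y,z')\in\Sigma$ and some nonzero covector of $\bbP$ at $g(y)$ kills the images of both $d\pi_z$ and $d\pi_{z'}$, then $z=z'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $b:=\pi(z)$. The complex $G:=\Phi'_b(\cO_z)$ is the restriction of $E'$ to $Y_b=Q\times_\cH\{z\}$. It is coherent, and $\Sigma(G)=\Sigma_z$. Constant functors have perfect kernels, so \eqref{eq:cone} shows that $\Phi_b(G)$ and $\cO_z$ are related by a morphism with perfect cone.

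Let $\iota\colon Q\to Y\times X$ be the inclusion. The complex $\iota^\ast\iota_\ast E'$ is perfect. The standard triangle of a Cartier divisor therefore gives a morphism with perfect cone
\begin{equation}\label{eq:period}
E'\longrightarrow E'\otimes\cO(-Q)[2].
\end{equation}
The line bundle $\cO(Q)$ is trivial on $Y_b$. So \eqref{eq:period} restricts to a morphism $u\colon G\to G[2]$ with perfect cone.

(i) Compose \eqref{eq:cone} on the left with the other adjoint of $\Phi$. This gives a morphism with constant cone between the two adjoints. By \eqref{eq:adjoints}, the complexes
\begin{equation}\label{eq:serre}
E'\qquad\text{and}\qquad E'\otimes\omega_Y\otimes\omega_\cH^{-1}[-2e]
\end{equation}
are related by a morphism with perfect cone.

Let $\nu\colon C\to\Sigma_z\times\{z\}\subset Q$ be the normalization of an irreducible curve, and let $\cF^j$ be the $j$-th cohomology sheaf of $\nu^\ast E'$. The bundles $\nu^\ast\cO(Q)$ and $\nu^\ast\omega_\cH$ are trivial. For $j\ll0$, the relations \eqref{eq:period} and \eqref{eq:serre} give
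$$\cF^j\simeq\cF^{j+2},\qquad\cF^j\simeq\cF^{j-2e}\otimes\nu^\ast\omega_Y.$$
Hence $\cF^j\simeq\cF^j\otimes\nu^\ast\omega_Y^{2}$. The generic point of $C$ maps to $\Sigma(E')$, so $\cF^j$ has positive rank for infinitely many $j<0$. Taking degrees gives $\deg\nu^\ast\omega_Y=0$. The curve lies in a fibre of $g$, so it is null.

(ii) Suppose that $\Sigma_z=S_1\sqcup S_2$ with $S_1,S_2$ closed and nonempty. For large $j_0$, the cohomology of $\tau_{\geq j_0}\uRHom(G,G)$ is supported on $\Sigma_z$. This truncation therefore splits as $\cE_1\oplus\cE_2$, with $\cE_r$ supported on $S_r$. For $j\gg j_0$ and every open $U\subset Y_b$ we have
$$\Hom_U(G,G[2j])=H^{2j}(U,\cE_1)\oplus H^{2j}(U,\cE_2).$$
So $u^j=u_1+u_2$, where $u_r$ vanishes off $S_r$.

Let $G_1$ be the cone of $u_2$ and $G_2$ the cone of $u_1$. Off $S_1$ we have $u_2=u^j$, so $G_1$ is perfect there. Off $S_2$ we have $u_2=0$, so $G_1\simeq G[2j]\oplus G[1]$ there. Thus $\Sigma(G_1)=S_1$, and likewise $\Sigma(G_2)=S_2$. By \eqref{eq:bounded} and full faithfulness,
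$$\RHom(\Phi_bG_1,\Phi_bG_2)=\RHom(G_1,G_2)\quad\text{is bounded}.$$
Now $\Phi_bG$ is perfect away from $z$, and hence so is $\Phi_bG_r$. The latter is not perfect, since $\Phi'_b\Phi_bG_r\simeq G_r$ is not. Therefore $\Sigma(\Phi_bG_r)=\{z\}$ for $r=1,2$. As $\cH_b$ is cut out in $X$ by one equation, this contradicts Lemma \ref{lem:rigid}.

(iii) The first claim follows from (i) and (ii). For the second, let $\Lambda\subset\bbP$ be the hyperplane through $b=g(y)$ defined by the covector. The equation of $\cH_\Lambda$ in $\cH$ vanishes to order at least two at $z$ and $z'$. So $\cO_z$ and $\cO_{z'}$ are not perfect on $\cH_\Lambda$.

The complex $F:=\Phi'_\Lambda(\cO_z)$ is the direct image of $G$, so it is perfect away from $y$. Moreover, $\Phi_\Lambda F$ and $\cO_z$ are related by a morphism with perfect cone. Hence $\Sigma(\Phi_\Lambda F)=\{z\}$ and $\Sigma(F)=\{y\}$. In the same way, $F':=\Phi'_\Lambda(\cO_{z'})$ has $\Sigma(\Phi_\Lambda F')=\{z'\}$ and $\Sigma(F')=\{y\}$. By Lemma \ref{lem:rigid} on $Y_\Lambda$, the complex $\RHom(F,F')=\RHom(\Phi_\Lambda F,\Phi_\Lambda F')$ is unbounded. By \eqref{eq:bounded}, $z=z'$.
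\end{proof}

\section{Proof of Theorem \ref{thm:motive}}\label{sec:motive}

Let $D\subset Y\times_\bbP Y$ be the union of the diagonal and the image of $\Sigma\times_\cH\Sigma$. It is closed; let $U$ be its complement. Any two points of a connected projective scheme over $\kb$ lie on a connected curve in it. So Proposition \ref{prop:fibres} shows that
\begin{equation}\label{eq:chains}
\text{if }(y,y')\in D(\kb)\text{ and }y\neq y',\text{ then }y,y'\text{ are joined by a chain of null curves.}
\end{equation}
Let $[U]^\vir$ be the restriction to $U$ of $\Delta_\bbP^![Y\times Y]$. It has dimension $2n-\dim\bbP$.

\begin{lemma}\label{lem:virtual}
For all $i,j$, the restriction of $\Gamma'_i\Gamma_j$ to $U$ has the form $\theta\cap[U]^\vir$, with $\theta$ a polynomial in Chern classes of vector bundles on $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graded}, it suffices to treat $v(F'\ast F)$, where $F'\ast F$ is the convolution of two kernels on $Q$ which are perfect off $\Sigma$. Let $(y,y')\in U(\kb)$ lie over $b\in\bbP$. The fibre of $F'\ast F$ at this point is $R\Gamma(\cH_b,F_y\otimes F'_{y'})$, where $F_y$ and $F'_{y'}$ are the restrictions to $\{y\}\times\cH_b$ and $\{y'\}\times\cH_b$. These restrictions are coherent because $Y$ is smooth. At each point of $\cH_b$ one of them is perfect, because $(y,y')\notin D$. So the fibre is bounded, and $F'\ast F$ is perfect on the derived scheme $U$.

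Its class in $G_0(U)$ is thus the product of an element of $K_0$ of the classical scheme $U$ with the class of the derived structure sheaf $(g\times g)^\ast\cO_{\Delta_\bbP}$. Localized Chern characters commute with pull-back. By \cite[Cor.~18.1.2]{Fulton}, $\tau$ therefore sends the latter class to $\td(Y\times Y)\,\td(g^\ast T_\bbP)^{-1}\cap[U]^\vir$. The module property of $\tau$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:nil}
Assume that $Y$ satisfies {\rm (a)} or {\rm (b)}. The graded ring $A:=\Corr^\ast(Y,Y)$ has a nilpotent homogeneous two-sided ideal $J$ such that
$$\Gamma'_i\Gamma_j\in J\quad\text{if }i+j<0,\qquad\Gamma'_i\Gamma_j\in\bbQ\cdot1+J\quad\text{if }i+j=0.$$
\end{lemma}

\begin{proof}
Let $\gamma:=\Gamma'_i\Gamma_j$ with $d:=i+j\leq0$. It is a cycle class of dimension $n-d\geq n$.

In case (b), $[U]^\vir$ has dimension $<n$. By Lemma \ref{lem:virtual}, $\gamma$ vanishes on $U$, so it comes from $D$. By \eqref{eq:chains}, the complement of the diagonal in $D$ has dimension $<n$. We can take $J=0$.

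In case (a), $D$ is the diagonal. For a field $K\supset k$ and $b\in\bbP(K)$, the ring $A$ acts on $\CH_\ast(Y_b)$ by the composition formula of \S\ref{sub:motives}. Let $J$ be the ideal of elements acting by zero for all $K$ and $b$.

We check that $J$ is nilpotent by the usual argument for Rost nilpotence; compare \cite{VZ}. Let $\beta\in A$ be supported on $S\times_\bbP Y$, with $S\subset Y$ closed, and let $\alpha\in J$. Then $\alpha\beta$ is defined as a class on $S\times_\bbP Y$, and this class vanishes over the generic points of $S$. So it is supported over a closed subset of smaller dimension. Starting from $\beta=1$, we get $J^{n+1}=0$.

Next, we claim that $b^![Y_K]=0$ in $\CH_\ast(Y_b)$. We may enlarge $K$ by a finite extension. Since $g$ is not surjective, we can then choose a line $\Lambda$ through $b$ which is not contained in $g(Y)$. The class $\Lambda^![Y_K]$ is supported on finitely many fibres over $\Lambda$. The Gysin map of the divisor $b\in\Lambda$ kills such classes, which proves the claim.

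Now let $W\subset Y_b$ be a closed subvariety, and put
$$\delta:=\Delta_Y^!([W]\times\gamma)\in\CH_{\dim W-d}(W\times_KY_b).$$
Then $\gamma_\ast[W]=\pr_{2\ast}\delta$. By Lemma \ref{lem:virtual} and the commutativity of Gysin maps, the restriction of $\delta$ to the complement of the diagonal $\Delta_W$ is
$$\theta\cap([W]\times b^![Y_K])=0.$$
Thus $\delta$ comes from $\Delta_W$. If $d<0$, this forces $\delta=0$, and so $\gamma\in J$.

If $d=0$, then $\delta=\lambda_W[\Delta_W]$ for some $\lambda_W\in\bbQ$. Define $\lambda$ by $\pr_{1\ast}\gamma=\lambda[Y]$. Gysin maps commute with proper push-forward, so $\pr_{1\ast}\delta=\lambda[W]$ in $\CH_{\dim W}(W)$. Hence $\lambda_W=\lambda$ for all $W$, and $\gamma-\lambda\cdot1\in J$.
\end{proof}

\begin{proposition}\label{prop:relative}
Assume that $Y$ satisfies {\rm (a)} or {\rm (b)}. Then $e$ is an integer, and there is an ambient motive $C$ such that
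$$\fh(\cH/\bbP)\simeq\fh(Y/\bbP)(-e)\oplus C_\bbP.$$
\end{proposition}

\begin{proof}
We first note that, for a Chow motive $M$, every direct summand of $M_\bbP$ is isomorphic to the pull-back of a direct summand of $M$. Indeed, $\mathrm{End}(M_\bbP)=\bigoplus_{j=0}^{N-1}\Hom(M,M(-j))\,\xi^j$, where $\xi$ is the hyperplane class. The terms with $j>0$ form a nilpotent ideal, so every idempotent is conjugate to its constant term.

By \eqref{eq:inverse}, $\sum_j\Gamma'_{-j}\Gamma_j=1$. By Lemma \ref{lem:nil}, there is an integer $s$ such that $\Gamma'_{-s}\Gamma_s$ is a nonzero scalar modulo $J$. This element is invertible, so
$$\Gamma_s\colon\fh(Y/\bbP)(-s)\longrightarrow\fh(\cH/\bbP)$$
is a split monomorphism.

By Lemma \ref{lem:nil} again, $\Gamma'\Gamma_s$ is congruent modulo $J$ to a nonzero scalar plus terms of positive degree. The degrees of $A$ are bounded, so $\Gamma'\Gamma_s$ is a unit of $A$. As $\Gamma'$ is invertible modulo $\cI$, so is $\Gamma_s$. The projector onto a complement of $\fh(Y/\bbP)(-s)$ therefore lies in $\cI$. By the first paragraph, this complement is $C_\bbP$ with $C$ ambient.

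It remains to show that $s=e$. Transposition preserves $\cI$, so ${}^t\Gamma_s\,\Gamma_s$ is a unit of $A$ modulo $\cI$. It is homogeneous of degree $2s-2e$. If $s\neq e$, it is nilpotent, and so $1\in\cI$. Then $\fh(Y/\bbP)\simeq M_\bbP$ for a Chow motive $M$. In both cases (a) and (b), $g$ is not surjective. Restricting to a closed point outside $g(Y)$ shows that $M$ vanishes over a finite extension of $k$, hence that $M=0$. This is absurd, since $\fh(Y)\neq0$.
\end{proof}

Put $\cH_L:=\pi^{-1}(\bbP(L))$. The following is Cayley's trick. It is proved in \cite{Jiang} for smooth sections of the expected dimension.

\begin{lemma}\label{lem:cayley}
For every $L$ we have $\fh(\cH_L)\simeq\fh(X_L)(1-m)\oplus\bigoplus_{j=0}^{m-2}\fh(X)(-j)$.
\end{lemma}

\begin{proof}
Let $\rho\colon\cH_L\to X$ be the projection, $\iota\colon X_L\to X$ the inclusion, and $\eta:=c_1(f^\ast\cO(1))$. Over $X_L$, the map $\rho$ is the trivial bundle with fibre $\bbP(L)$. Over $X\setminus X_L$, it is the projectivization of the kernel of $L\otimes\cO\to f^\ast\cO(1)$. So the class $\sum_{j=0}^{m-1}(-\eta)^j\xi^{m-1-j}$ vanishes over $X\setminus X_L$.

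By localization, the corresponding morphism $\one(1-m)\to\rho_\ast\one$ in $\DM(X)$ factors through $\iota_\ast\one(1-m)$. Together with $1,\xi,\ldots,\xi^{m-2}$, this gives a morphism
$$\iota_\ast\one(1-m)\oplus\bigoplus\nolimits_{j=0}^{m-2}\one(-j)\longrightarrow\rho_\ast\one.$$
It is invertible over $X_L$ and over $X\setminus X_L$, by proper base change and the projective bundle formula. Hence it is invertible. Now push forward to $\mathrm{Spec}(k)$.
\end{proof}

Restrict the isomorphism of Proposition \ref{prop:relative} to $\bbP(L)$, push it forward to $\mathrm{Spec}(k)$, and twist by $m-1$. Proper base change and Lemma \ref{lem:cayley} give
$$\fh(X_L)\oplus\bigoplus_{j=1}^{m-1}\fh(X)(j)\simeq\fh(Y_L)(-c)\oplus\bigoplus_{j=0}^{m-1}C(j).$$
This proves Theorem \ref{thm:motive}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The field $k$ is now finite.

\subsection*{Part (ii)}
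We attach four vector spaces $D^?(M)$ to a Chow motive $M$.
\begin{itemize}
\item For $?=T^l$, resp.\ $T^p$, take the Galois-invariant, resp.\ Frobenius-invariant, classes of degree zero in the $l$-adic, resp.\ crystalline, realization of $M$, modulo the span of $\Hom(\one,M)$.
\item For $?=B$, take the morphisms $\one\to M$ whose composite with every $M\to\one$ is zero.
\item For $?=P$, take $\bigoplus_{j\geq1}\Hom_{\DM(k)}(\one,M[-j])$.
\end{itemize}
Each $D^?$ is an additive functor, and $?^i(Z)$ says that $D^?(\fh(Z)(i))=0$. If $?(X)$ holds, then $D^?$ kills all ambient motives. For smooth sections, Theorem \ref{thm:motive} is an isomorphism of Chow motives, so it gives
$$D^?(\fh(X_L)(i))\simeq D^?(\fh(Y_L)(i-c)).$$
This proves (ii). Without assuming $?(X)$, divide $D^?(M)$ by the images of the spaces $D^?(\fh(X)(j))$ under all morphisms $\fh(X)(j)\to M$. The quotient is an additive functor which kills ambient motives. This proves Remark \ref{rk:defect}.

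\subsection*{Part (i)}
We assume only that $Y$ has no null curves; the morphism $g$ may be surjective. We use the $l$-adic realization of $\DM(-)$, which commutes with the six operations \cite{CDet}.

Let $t\colon T\to\bbP$ be $g$ or $\pi$. Over $\kb$, the perverse cohomology sheaves of $t_\ast\overline\bbQ_l$ are semisimple \cite[5.3.8]{BBD}. For a simple perverse sheaf $\alpha$ on $\bbP_\kb$, put
$$V_\alpha(T):=\bigoplus\nolimits_j\Hom(\alpha,{}^pH^j(t_\ast\overline\bbQ_l)).$$
Correspondences act on these spaces; we ignore Tate twists over $\kb$. If $\alpha$ is not constant, then $\cI$ acts by zero.

\begin{lemma}\label{lem:vanishing}
If $\alpha$ is not constant, then $V_\alpha(\Gamma_j)=0$ for $j<e$, and $V_\alpha(\Gamma'_j)=0$ for $j<-e$.
\end{lemma}

\begin{proof}
We work over $\kb$. Let $t\colon T\to\bbP$ and $t'\colon T'\to\bbP$ be $g$ and $\pi$ in either order, and let $\pr,\pr'$ be the projections from $Q$ to $T,T'$. By Lemma \ref{lem:graded}, it suffices to show that $V_\alpha(\gamma)=0$ for $\gamma\in\cG\cap\Corr^j(T,T')$ with
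$$w:=\dim T'-\dim T-2j>0.$$

Since $\bbP$ is simply connected, $\alpha$ is not lisse, and so its singular support is not contained in the zero section. Singular support is detected by functions on open subsets; see \cite[\S\S1.5, 2.1]{Beilinson}, and \cite{Barrett} for $l$-adic coefficients. Hence there are an open set $O\subset\bbP$ and a {\em smooth} function $\lambda\colon O\to\bbA^1$ for which $\alpha$ has nonzero vanishing cycles along $\lambda=0$. Restrict everything to $O$.

Let $\phi$ denote the vanishing cycle functor of $\lambda$ on any scheme over $O$, shifted so as to be perverse $t$-exact \cite[\S4]{Illusie}. Let $\gamma_\ast\colon t_\ast\overline\bbQ_l\to t'_\ast\overline\bbQ_l[2j]$ be the morphism defined by $\gamma$. On perverse cohomology, $\phi(\gamma_\ast)$ has $V_\alpha(\gamma)\otimes\mathrm{id}_{\phi(\alpha)}$ as a direct summand. So it suffices to show that $\phi(\gamma_\ast)=0$.

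The functor $\phi$ commutes with proper push-forward, and there is a natural base change map $\pr^\ast\phi\to\phi\,\pr^\ast$. By adjunction there is also a natural map $\phi\,\pr'^!\to\pr'^!\phi$. Consider the perverse sheaves
$$\cP:=\phi(\overline\bbQ_{l,T}[\dim T]),\qquad\cP':=\phi(\overline\bbQ_{l,T'}[\dim T']).$$
The cycle class of $\gamma$ is a morphism $\pr^\ast\overline\bbQ_l\to\pr'^!\overline\bbQ_l[2j]$ on $Q$. Applying $\phi$ and composing with the two natural maps, we obtain
$$\gamma^\phi\colon\pr^\ast\cP\longrightarrow\pr'^!\cP'[-w]$$
on the special fibre of $Q$. The morphism it induces on direct images is $\phi(\gamma_\ast)$.

We claim that $\gamma^\phi$ vanishes off $\Sigma$. Apply the same construction to the fundamental class $[Q]=\Delta_\bbP^![T\times T']$. This class corresponds to the pull-back by $t'$ of the Gysin morphism from $t_\ast\overline\bbQ_l$ to a shift of $\overline\bbQ_{l,O}$. By naturality of base change, the adjoint of $[Q]^\phi$ factors through a shift of $t'^\ast\phi(\overline\bbQ_{l,O})$. This is zero because $\lambda$ is smooth. Hence $[Q]^\phi=0$. Off $\Sigma$, Lemma \ref{lem:graded} writes $\gamma$ as the product of $[Q]$ with an ordinary cohomology class. The construction of $\gamma^\phi$ is local on $Q$, and it commutes with such products since $\phi$ commutes with tensoring by lisse complexes. The claim follows.

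Thus $\gamma^\phi$ is a cohomology class of $\uRHom(\pr^\ast\cP,\pr'^!\cP')$ which vanishes off $\Sigma$. This complex is supported on the pairs $(y,z)$ for which $z$ is a critical point of $\lambda\circ\pi$. Let $\Sigma'$ be the closed set of such pairs in the special fibre of $\Sigma$, and let $\rho,\rho'$ be its projections to the special fibres of $T,T'$. Then $\gamma^\phi$ lifts to the cohomology with supports in $\Sigma'$, which is
$$\Hom(\rho^\ast\cP,\rho'^!\cP'[-w]).$$
By Proposition \ref{prop:fibres}(iii), applied to the covectors $d\lambda$, both $\rho$ and $\rho'$ are injective on closed points. They are proper, hence finite. So $\rho^\ast\cP$ lies in perverse degrees $\leq0$, and $\rho'^!\cP'$ in perverse degrees $\geq0$. As $w>0$, the displayed group is zero.
\end{proof}

Assume now $T^l(X)$. Then $T^l(Y)$ and $T^l(\cH)$ hold, because these motives are ambient. The definition of $D:=D^{T^l}$ makes sense for all constructible objects of $\DM(k)$. Put $T_L:=t^{-1}(\bbP(L))$.

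\begin{lemma}\label{lem:constant}
Let $\beta\in\Corr^0(T,T)$ satisfy $V_\alpha(\beta)=0$ for every non-constant $\alpha$. Then $\beta$ acts nilpotently on $D(\fh(T_L)(i))$.
\end{lemma}

\begin{proof}
Work over $k$ with $\cK:=t_\ast\bbQ_l$. Its endomorphism algebra is finite dimensional. So $\cK=\cK_0\oplus\cK_1$, with $\beta$ nilpotent on $\cK_0$ and invertible on $\cK_1$. By hypothesis, the perverse cohomology of $\cK_1$ is geometrically constant.

Relative hard Lefschetz \cite[5.4.10]{BBD} and Deligne's criterion \cite{Deligne} give a splitting $\cK\simeq\bigoplus_j{}^pH^j(\cK)[-j]$ over $k$. Each ${}^pH^j(\cK)$ is geometrically semisimple. Hence its geometrically constant part is a direct summand, and is pulled back from $\mathrm{Spec}(k)$. Let $\cK^c$ be the summand of $\cK$ formed by these parts. The composite $\cK_1\to\cK^c\to\cK_1$ is invertible on perverse cohomology, so $\cK_1$ is a direct summand of $\cK^c$.

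By the K\"unneth formula, every Galois-invariant class in $H^{2i}(\bbP(L)_\kb,\cK^c(i))$ extends to an invariant class on $\bbP_\kb$. The same is then true for $\cK_1$. So the invariant classes in the $\cK_1$-part of $H^{2i}((T_L)_\kb,\bbQ_l(i))$ are restrictions of invariant classes on $T$, and are algebraic by $T^l(T)$. A power of $\beta$ maps every invariant class into this part.
\end{proof}

Set $\Gamma_e=\Gamma'_{-e}=0$ if $e$ is not an integer. The degree zero part of \eqref{eq:inverse} reads
$$\sum\nolimits_j\Gamma'_{-j}\Gamma_j=1,\qquad\sum\nolimits_j\Gamma_j\Gamma'_{-j}\equiv1\pmod\cI.$$
By Lemma \ref{lem:vanishing}, the terms with $j\neq e$ act by zero on $V_\alpha$ for every non-constant $\alpha$. So Lemma \ref{lem:constant} applies to $1-\Gamma'_{-e}\Gamma_e$ and to $1-\Gamma_e\Gamma'_{-e}$.

If $e$ is an integer, it follows that $\Gamma_e$ induces the first of the isomorphisms
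$$D(\fh(Y_L)(i-c))\simeq D(\fh(\cH_L)(i+m-1))\simeq D(\fh(X_L)(i)).$$
The second comes from Lemma \ref{lem:cayley}. If $e$ is not an integer, the identity acts nilpotently. Then $D$ kills all twists of $\fh(Y_L)$ and $\fh(\cH_L)$, so both $T^l(Y_L)$ and $T^l(X_L)$ hold. In either case we obtain (i).\qed

\end{document}
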